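\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{{\mathbf U}^\imath}
\newcommand{\Udot}{\dot{\mathbf U}}
\newcommand{\UAdot}{{}_\A\dot{\mathbf U}}
\newcommand{\Y}{\check E}
\newcommand{\ep}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\vs}{\varsigma}
\newcommand{\vm}{v^+_\mu}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
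\newcommand{\LR}[2]{\left\llbracket\genfrac{}{}{0pt}{}{#1}{#2}\right\rrbracket}

\title[A short proof of the formulae of $\imath$-divided powers]
{A short proof of the formulae of $\imath$-divided powers in ${\mathbf U}_q(\mathfrak{sl}_2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum symmetric pairs, canonical basis, divided powers, $q$-binomial theorem}
\subjclass[2020]{Primary 17B37}

\begin{document}

\begin{abstract}
Berman and Wang expanded the $\imath$-divided powers in a PBW basis of quantum $\sll_2$ by four separate inductions, and deduced the conjecture of Bao and Wang that these elements form the $\imath$-canonical basis. We give a short proof of both results which treats all cases at once. A power series with coefficients in the coideal subalgebra is factored along the triangular decomposition, and the formulae are read off from the $q$-binomial theorem. The same argument applies when the parameter of the coideal subalgebra is any $q$-integer.
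\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $\U$ be quantum $\sll_2$ over $\Q(q)$, with generators $E,F,K^{\pm1}$. Up to powers of $q$, Lusztig's divided powers $F^{(n)}=F^n/[n]!$ are the coefficients of a $q$-exponential. To state this, given a power series $f(z)$ with constant term $1$, write $\Pi(f)$ for the unique series $S(z)$ such that
\[
S(q^{-2}z)=f(z)S(z),\qquad S(0)=1.
\]
Then, with $X=(q-q^{-1})F$, we have
\[
\Pi(1-zX)=\sum_{n\ge0}q^{\binom{n+1}{2}}F^{(n)}z^n .
\]

\subsection{}

The coideal subalgebra $\Ui\subset\U$, which goes back to Koornwinder \cite{K93}, is the polynomial algebra generated by
\[
t=\Y+F+\kappa K^{-1},\qquad \text{where }\ \Y=q^{-1}EK^{-1}.
\]
Bao and Wang \cite{BW18a,BW18b} constructed two $\imath$-canonical bases of $\Ui$, one for each parity of highest weights. For $\kappa=1$ \cite[Conjecture~4.13]{BW18a}, and later for $\kappa=0$, they conjectured that these bases consist of certain explicit products of linear polynomials in $t$, the $\imath$-divided powers $t^{(n)}$.

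Berman and Wang \cite{BeW18} proved the conjecture. Their main step is an expansion of $t^{(n)}$ in a PBW basis of $\U$. There are eight formulae, according to $\kappa\in\{0,1\}$, the parity of the weights and the parity of $n$. They were found from examples, and each is verified by its own induction step. The sequel \cite{BeW21} treats all $q$-integers $\kappa$ by longer inductions, which involve auxiliary polynomials defined by recursion. It is noted in \cite{BeW18} that the conjecture can also be approached through the geometry of flag varieties in \cite{LW18}. For later developments, we refer to \cite{BWW23} (categorification), \cite{WZ25} (relative braid group symmetries) and \cite{C26} (the quasi-split rank one case).

\subsection{}

In this paper we derive the expansions from two facts about the operation $\Pi$. Put $Y=(q-q^{-1})\Y$, $T=(q-q^{-1})t$ and $\alpha=(q-q^{-1})\kappa$. The first fact is the factorization
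\begin{equation}\label{eq:intro}
\Pi(1-zT-z^2)=\Pi(1-zY)\;\Pi(1-\alpha zK^{-1}-z^2K^{-2})\;\Pi(1-zX),
\end{equation}
which holds because both sides solve the same first order $q$-difference equation. The second is that $q^{\binom{n+1}{2}}t^{(n)}$ is the coefficient of $z^n$ in
\begin{equation}\label{eq:intro2}
\Pi\Big(\frac{1-zT-z^2}{1-q^{2j}z^2}\Big),
\end{equation}
where $j\in\{n-1,n-2\}$ records the parity. This is seen by comparing roots.

The $q$-binomial theorem then gives a single expansion of $t^{(n)}$, valid for $\kappa=[\ell]$ and all $\ell\ge0$ (Theorem~\ref{thm:PBW}). It contains the eight formulae of \cite{BeW18}, and it does not have to be known in advance. From it we obtain integrality and positivity (Proposition~\ref{prop:dot}), and the $\imath$-canonical bases of $\Ui$ and, for $\kappa=0,1$, of all the simple modules $L(\mu)$ (Theorem~\ref{thm:iCB}). No result of \cite{BeW18,BeW21} is used in the proofs. From \cite{BW18a,BW18b} we need only the properties which define the $\imath$-canonical bases.

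\subsection{}

Several ingredients are classical. The $q$-binomial theorem and its proof by a $q$-difference equation are in \cite[\S1.3]{GR04}. After rescaling, the left side of \eqref{eq:intro} is the generating function of the continuous $q$-Hermite polynomials, whose relevance to quantum symmetric pairs was shown by Casper, Kolb and Yakimov \cite{CKY20}. The series \eqref{eq:intro2} generates Al-Salam--Chihara polynomials, and its terminating specializations generate dual $q$-Krawtchouk polynomials; see \cite[Chapter~14]{KLS10}. The latter were used in \cite{K93} to diagonalize $t$ on simple modules.

The model for \eqref{eq:intro} is Sch\"utzenberger's addition formula for $q$-exponentials of $q$-commuting variables; see \cite[Proposition~3.1]{K96}. Triple products of a similar shape were used by Rosengren \cite{R00} to conjugate elements such as $t$ into the Cartan part of $\U$. Our contribution is the use of \eqref{eq:intro} and \eqref{eq:intro2} in place of the inductions. The passage from the expansion to the $\imath$-canonical basis, by an anti-involution and a degree estimate, follows the plan of \cite{BeW18}, and is carried out here once for all cases.

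\section{Formulae for $t^{(n)}$ and $\imath$-canonical basis on $L(\mu)$}

\subsection{The quantum group and its modified form}

Let $\A=\Z[q,q^{-1}]$ and $\N=\{0,1,2,\ldots\}$. A bar denotes the substitution $q\mapsto q^{-1}$ in $\Q(q)$. For $m\in\Z$ and $d\in\N$, put
\[
[m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad [d]!=\prod_{i=1}^d[i],\qquad
\qbinom{m}{d}=\prod_{i=1}^d\frac{[m-i+1]}{[i]}\in\A .
\]
If $m\ge0$, then $\qbinom{m}{d}$ lies in $q^{d(m-d)}\N[q^{-1}]$ and vanishes for $d>m$. A subscript $q^2$ means that $q$ is replaced by $q^2$. For $M\in\Z$ and $c\in\N$, put
\[
C(M,c)=\prod_{i=1}^c\frac{1-q^{-4(M+i-1)}}{1-q^{-4i}}
=q^{-2c(M-1)}\qbinom{M+c-1}{c}_{q^2}\in\A .
\]
Thus
\begin{equation}\label{eq:C}
C(M,c)\in\N[q^{-1}]\quad\text{if } M+c>0,
\qquad\qquad
C(M,c)=0\quad\text{if } M\le 0<M+c.
\end{equation}

The defining relations of $\U$ are
\[
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad EF-FE=\frac{K-K^{-1}}{q-q^{-1}}.
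\]
In terms of $\Y=q^{-1}EK^{-1}$ they read
\begin{equation}\label{eq:rel}
K^{-1}\Y=q^{-2}\Y K^{-1},\qquad FK^{-1}=q^{-2}K^{-1}F,\qquad
F\Y-q^{-2}\Y F=\frac{K^{-2}-1}{q^2-1}=:h.
\end{equation}
We write $x^{(a)}=x^a/[a]!$ for $x=E,F,\Y$. Moving each $K^{-1}$ to the right gives $\Y^{(a)}=q^{-a^2}E^{(a)}K^{-a}$.

Let $\Udot$ be the modified form of $\U$ \cite{L93}, with idempotents $\one_\la$ $(\la\in\Z)$ such that $K\one_\la=q^\la\one_\la$. Its $\A$-form $\UAdot$ is generated by the elements $E^{(a)}\one_\la$ and $F^{(a)}\one_\la$. By \cite[25.3]{L93}, its canonical basis consists of
\begin{equation}\label{eq:CB}
E^{(a)}F^{(b)}\one_\la\quad(\la\le b-a),\qquad\qquad
F^{(b)}E^{(a)}\one_\la\quad(\la\ge b-a),
\end{equation}
for $a,b\in\N$, the two expressions being equal when $\la=b-a$.

\subsection{The $\imath$-divided powers $t^{(n)}$}

Fix $\ell\in\N$ and a parity $\ep\in\Z/2\Z=\{\ev,\odd\}$. All congruences below are modulo $2$. Set
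\[
t=\Y+F+[\ell]K^{-1},\qquad \Ui=\Q(q)[t].
\]
To each $n\in\N$ we attach an integer $j$ and a number $r\in\frac12\Z$ by
\begin{equation}\label{eq:jr}
j\in\{n-1,n-2\},\qquad j\equiv\ep+\ell,\qquad r=\frac{\ell-j}{2}.
\end{equation}
Note that $2r\equiv\ep$. The $\imath$-divided powers of parity $\ep$ are $t^{(0)}=1$ and
\begin{equation}\label{eq:def}
t^{(n)}=\frac{t^{\,n-1-j}}{[n]!}\prod_{i=0}^{j}\big(t-[j-2i]\big),\qquad n\ge1.
\end{equation}
In \cite{BeW18} they are denoted by $\ttt^{(n)}_\ep$ when $\ell=0$ and by $t^{(n)}_\ep$ when $\ell=1$.

\subsection{The $\Y hF$-formula for $t^{(n)}$}

For $s\in\frac12\Z$ and $c,d\in\N$, put
\[
\qbinom{h;s}{c}=\prod_{i=1}^c\frac{q^{4(s+i-1)}K^{-2}-1}{q^{4i}-1},
\qquad
N(c,d)=\binom{2c+d}{2}+2c(j+2-n)-d(n-1).
\]
Summation indices $a,b,c,d$ always run over $\N$.

\begin{thm}\label{thm:PBW}
For $n\in\N$, with $j$ and $r$ as in \eqref{eq:jr}, we have
\begin{equation}\label{eq:PBW}
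t^{(n)}=\sum_{a+b+2c+d=n}q^{N(c,d)-ab}\qbinom{\ell}{d}\,
\Y^{(a)}\qbinom{h;r}{c}K^{-d}F^{(b)}.
\end{equation}
\end{thm}

We prove this in \S\ref{sec:proof}, independently of \S\S\ref{sec:reform}--\ref{sec:iCB}.

\begin{example}
Let $\ell\in\{0,1\}$; only the terms with $d\le\ell$ survive. For odd weights, \cite{BeW18} uses the notation $\LR{h;s}{c}=q^{2c}\qbinom{h;s-1/2}{c}$. So the summand of \eqref{eq:PBW} is
\[
q^{e_d-ab}\,\Y^{(a)}\qbinom{h;s}{c}K^{-d}F^{(b)}\quad(\ep=\ev),\qquad
q^{e_d-ab}\,\Y^{(a)}\LR{h;s}{c}K^{-d}F^{(b)}\quad(\ep=\odd),
\]
where $s=\lceil r\rceil$, and $e_d$ equals $N(c,d)$ and $N(c,d)-2c$, respectively. The values are:
\[
\renewcommand{\arraystretch}{1.45}
\begin{array}{l|c|c|c|c|c}
 &\ell& j& s& e_0& e_1\\ \hline
\ttt^{(2m)}_\ev   &0&2m-2&1-m&\binom{2c}{2}&\\
\ttt^{(2m-1)}_\ev &0&2m-2&1-m&\binom{2c+1}{2}&\\ \hline
\ttt^{(2m)}_\odd  &0&2m-1&1-m&\binom{2c}{2}&\\
\ttt^{(2m+1)}_\odd&0&2m-1&1-m&\binom{2c-1}{2}-1&\\ \hline
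t^{(2m)}_\ev      &1&2m-1&1-m&\binom{2c+1}{2}&\binom{2c+2}{2}-2m\\
t^{(2m+1)}_\ev    &1&2m-1&1-m&\binom{2c}{2}&\binom{2c+1}{2}-2m\\ \hline
t^{(2m)}_\odd     &1&2m-2&2-m&\binom{2c-1}{2}-1&\binom{2c}{2}+1-2m\\
t^{(2m+1)}_\odd   &1&2m  &1-m&\binom{2c}{2}&\binom{2c+1}{2}-2m
\end{array}
\]
The four pairs of rows are \cite[Theorems~2.5, 3.1, 4.1 and 5.1]{BeW18}.
\end{example}

\subsection{Two reformulations}\label{sec:reform}

We first reverse the order of the factors.

\begin{prop}\label{prop:FhE}
For $n\in\N$, we have
\[
t^{(n)}=\sum_{a+b+2c+d=n}(-1)^cq^{2c(c+1)+ab-N(c,d)}\qbinom{\ell}{d}\,
F^{(b)}\qbinom{h;1-r-c}{c}K^{-d}\,\Y^{(a)}.
\]
\end{prop}

\begin{proof}
The defining relations show that the $\Q$-algebra $\U$ has an anti-involution $\vs$ which fixes $E,F,K$ and inverts $q$. It fixes the $q$-integers, and $\vs(\Y)=qK^{-1}E=\Y$. Hence it fixes $t$ and $t^{(n)}$. Moreover,
\begin{equation}\label{eq:vs}
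\vs\left(\qbinom{h;r}{c}\right)
=\prod_{i=1}^c\frac{1-q^{-4(r+i-1)}K^{-2}}{1-q^{-4i}}
=(-1)^cq^{2c(c+1)}\qbinom{h;1-r-c}{c},
\end{equation}
where the last step replaces $i$ by $c+1-i$ in the numerators. Now apply $\vs$ to \eqref{eq:PBW}.
\end{proof}

Next we pass to $\Udot$.

\begin{prop}\label{prop:dot}
Let $n\in\N$, and let $\la\in\Z$ with $\la\equiv\ep$. Summing over $a+b+2c+d=n$, we have
\begin{align}
t^{(n)}\one_\la
&=\sum q^{N(c,d)-a(a+b)-(a+d)(\la-2b)}\qbinom{\ell}{d}\,
\overline{C\big(r+b-\tfrac{\la}{2},c\big)}\;E^{(a)}F^{(b)}\one_\la \label{eq:dot1}\\
&=\sum q^{-N(c,d)+a(b-a-\la)-d(\la+2a)}\qbinom{\ell}{d}\,
C\big(r+a+\tfrac{\la}{2},c\big)\;F^{(b)}E^{(a)}\one_\la. \label{eq:dot2}
\end{align}
This element lies in $\UAdot$, and its coefficients in the canonical basis lie in $\N[q,q^{-1}]$.
\end{prop}

\begin{proof}
If $\nu\equiv\ep$, then $r\pm\frac{\nu}{2}\in\Z$. At $K=q^\nu$, the element $\qbinom{h;r}{c}$ becomes $\overline{C(r-\frac{\nu}{2},c)}$ and the element \eqref{eq:vs} becomes $C(r+\frac{\nu}{2},c)$. Take $\nu=\la-2b$ in Theorem~\ref{thm:PBW} and $\nu=\la+2a$ in Proposition~\ref{prop:FhE}, and substitute $\Y^{(a)}=q^{-a^2}E^{(a)}K^{-a}$. This gives both formulae, and hence integrality.

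A nonzero term has $d\le\ell$, and therefore
\begin{equation}\label{eq:ineq}
2r+2c+a+b=(n-j)+(\ell-d)>0.
\end{equation}
In either sum, the terms with a given value of $b-a$ form one weight component of $t^{(n)}\one_\la$. If $\la\le b-a$, we read this component from \eqref{eq:dot1}, where $r+b-\frac{\la}{2}+c>0$ by \eqref{eq:ineq}. If $\la\ge b-a$, we read it from \eqref{eq:dot2}, where likewise $r+a+\frac{\la}{2}+c>0$. Positivity follows from \eqref{eq:C} and \eqref{eq:CB}.
\end{proof}

\subsection{The $\imath$-canonical basis for $L(\mu)$ and for $\Ui$}\label{sec:iCB}

For $\mu\in\N$, let $L(\mu)$ be the simple $\U$-module generated by a highest weight vector $\vm$ of weight $\mu$. It has the basis $F^{(n)}\vm$, $0\le n\le\mu$, and $F^{(n)}\vm=0$ for $n>\mu$.

We recall the definitions from \cite[\S\S5--6]{BW18b}; see also \cite[\S4]{BW18a}. There is a unique involution $\psi_\imath$ of $L(\mu)$, semilinear for $q\mapsto q^{-1}$, which fixes $\vm$ and commutes with $t$. The $\imath$-canonical basis of $L(\mu)$ consists of the unique $\psi_\imath$-invariant vectors
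\begin{equation}\label{eq:iCB}
b^\mu_n\in F^{(n)}\vm+\sum_{k<n}q^{-1}\Z[q^{-1}]\,F^{(k)}\vm,\qquad 0\le n\le\mu.
\end{equation}
The $\imath$-canonical basis of $\Ui$ of parity $\ep$ is the limit of these bases: its $n$th member is the unique $u\in\Ui$ such that $u\vm=b^\mu_n$ for all sufficiently large $\mu\equiv\ep$. The corresponding integral form is
\[
{}_\A\Ui_\ep=\{u\in\Ui\mid u\one_\la\in\UAdot\text{ for all }\la\equiv\ep\}.
\]

For $\ell=0,1$, the next theorem is the conjecture of Bao and Wang, in the form proved in \cite[Theorems~2.10, 3.6, 4.5 and 5.5]{BeW18}.

\begin{thm}\label{thm:iCB}
Let $\mu\in\N$ with $\mu\equiv\ep$.
\begin{enumerate}
\item If $n\le\mu$ and $n+\ell\le\mu+1$, then $t^{(n)}\vm=b^\mu_n$, and the coefficients in \eqref{eq:iCB} lie in $q^{-1}\N[q^{-1}]$. In particular, for $\ell\in\{0,1\}$, the $\imath$-canonical basis of $L(\mu)$ is $\{t^{(n)}\vm\mid 0\le n\le\mu\}$.
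\item If $n>\mu+\ell$, then $t^{(n)}\vm=0$. If $\ell=1$, then $t^{(\mu+1)}\vm=t^{(\mu)}\vm$.
\item The $\imath$-canonical basis of $\Ui$ of parity $\ep$ is $\{t^{(n)}\mid n\in\N\}$. It is an $\A$-basis of ${}_\A\Ui_\ep$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $M=r+\frac{\mu}{2}=\frac12(\mu+\ell-j)\in\Z$. When \eqref{eq:dot2} is applied to $\vm$, only the terms with $a=0$ remain:
\begin{equation}\label{eq:mod}
t^{(n)}\vm=\sum_{b+2c+d=n}
q^{-\binom{2c+d}{2}-2c(j+2-n)-d(\mu+1-n)}\qbinom{\ell}{d}\,C(M,c)\,F^{(b)}\vm .
\end{equation}

(1) The vector $t^{(n)}\vm$ is $\psi_\imath$-invariant, because the polynomial \eqref{eq:def} has bar invariant coefficients. The term $c=d=0$ of \eqref{eq:mod} is $F^{(n)}\vm$. Since $j<n\le\mu$, we have $M>0$, so $C(M,c)\in\N[q^{-1}]$. We also have $\qbinom{\ell}{d}\in q^{d(\ell-d)}\N[q^{-1}]$, $j+2-n\ge0$ and $\mu+1-n\ge\ell$. So the coefficient of every other term lies in
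\[
q^{-\binom{2c+d}{2}-d^2}\,\N[q^{-1}]\subseteq q^{-1}\N[q^{-1}].
\]
Hence $t^{(n)}\vm=b^\mu_n$.

(2) Let $n>\mu+\ell$. Then $2M\le\mu+\ell-n+2\le1$, so $M\le0$. A nonzero term of \eqref{eq:mod} would have $b\le\mu$ and $d\le\ell$, hence $M+c>0$ by \eqref{eq:ineq}. But then $C(M,c)=0$ by \eqref{eq:C}. Thus $t^{(n)}\vm=0$.

Now let $\ell=1$. For both $n=\mu$ and $n=\mu+1$ we have $j=\mu-1$, so $M=1$ and $C(M,c)=1$. With $k=2c+d$, formula \eqref{eq:mod} becomes
\[
t^{(\mu)}\vm=\sum_{k=0}^{\mu}q^{-\binom{k+1}{2}}F^{(\mu-k)}\vm,\qquad
t^{(\mu+1)}\vm=\sum_{k=0}^{\mu+1}q^{-\binom{k}{2}}F^{(\mu+1-k)}\vm .
\]
These agree, since $F^{(\mu+1)}\vm=0$.

(3) The first assertion is (1) for large $\mu$. The $t^{(n)}$ form a $\Q(q)$-basis of $\Ui$, and they lie in ${}_\A\Ui_\ep$ by Proposition~\ref{prop:dot}. Suppose that $u=\sum_n\gamma_nt^{(n)}\in{}_\A\Ui_\ep$. For large $\mu\equiv\ep$, the vector $u\vm=\sum_n\gamma_nb^\mu_n$ lies in $\UAdot\,\vm=\bigoplus_n\A F^{(n)}\vm=\bigoplus_n\A b^\mu_n$. Hence all $\gamma_n\in\A$.
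\end{proof}

\begin{rem}
For $\ell\ge2$, part (3), and part (1) for $\mu\gg n$, are due to \cite{BeW21}. The range in (1) is exact for $1\le n\le\mu$: the coefficient of $F^{(n-1)}\vm$ in \eqref{eq:mod} is $q^{n-1-\mu}[\ell]$, which is not in $q^{-1}\Z[q^{-1}]$ when $n+\ell>\mu+1$. This obstruction was noted in \cite{BeW21}.

The parameter $\kappa=-[\ell]$ is reached by the automorphism $E\mapsto-E$, $F\mapsto F$, $K\mapsto-K$ of $\U$. It inserts a sign $(-1)^d$ in \eqref{eq:PBW}, and hence in \eqref{eq:dot1}, \eqref{eq:dot2} and \eqref{eq:mod}. Integrality and the degree estimate are unaffected, so (3) holds for every $q$-integer $\kappa$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:PBW}}\label{sec:proof}

Put $p=q^{-2}$ and $(p;p)_a=\prod_{i=1}^a(1-p^i)$, so that
\begin{equation}\label{eq:fact}
\frac{(q-q^{-1})^a}{(p;p)_a}=\frac{q^{\binom{a+1}{2}}}{[a]!}.
\end{equation}
Let $R$ be a $\Q(q)$-algebra and $z$ a central variable. For $f=\sum f_mz^m$ and $S=\sum s_mz^m$ in $1+zR[[z]]$, the equation $S(pz)=f(z)S(z)$ says that
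\begin{equation}\label{eq:rec}
(p^m-1)s_m=f_1s_{m-1}+\cdots+f_ms_0,\qquad m\ge1.
\end{equation}
So it has a unique solution $S=\Pi(f)$, and $\Pi$ commutes with homomorphisms of $\Q(q)$-algebras. By uniqueness, $\Pi(fg)=\Pi(f)\Pi(g)$ whenever the coefficients of $f$ and $g$ lie in a common commutative subalgebra. For commuting $u,v\in R$ and $k\ge1$, we have the $q$-binomial theorem
\begin{equation}\label{eq:qbin}
\Pi\Big(\frac{1-uz^k}{1-vz^k}\Big)=\sum_{c\ge0}z^{kc}\prod_{i=1}^c\frac{u-p^{k(i-1)}v}{1-p^{ki}} .
\end{equation}
Indeed, comparing coefficients shows that the right side satisfies $(1-vz^k)S(pz)=(1-uz^k)S(z)$.

Set
\[
X=(q-q^{-1})F,\qquad Y=(q-q^{-1})\Y,\qquad \alpha=q^\ell-q^{-\ell},
\]
and $T=(q-q^{-1})t=X+Y+\alpha K^{-1}$. Consider the series
\[
A(z)=\Pi(1-zY),\qquad H(z)=\Pi(1-\alpha zK^{-1}-z^2K^{-2}),\qquad B(z)=\Pi(1-zX).
\]
By \eqref{eq:qbin} and \eqref{eq:fact},
\begin{equation}\label{eq:AB}
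A(z)=\sum_{a}\frac{Y^az^a}{(p;p)_a}=\sum_{a}q^{\binom{a+1}{2}}\Y^{(a)}z^a,\qquad
B(z)=\sum_{b}q^{\binom{b+1}{2}}F^{(b)}z^b .
\end{equation}

\begin{lem}\label{lem:factor}
In $\U[[z]]$ we have $\Pi(1-zT-z^2)=A(z)H(z)B(z)$.
\end{lem}

\begin{proof}
The relations \eqref{eq:rel} become
\[
K^{-1}Y=pYK^{-1},\qquad XK^{-1}=pK^{-1}X,\qquad XY-pYX=(1-p)(K^{-2}-1).
\]
Since $A(z)$ and $H(z)$ are series in $zY$ and $zK^{-1}$ with scalar coefficients, the first two relations give
\begin{equation}\label{eq:c1}
K^{-1}A(z)=A(pz)K^{-1},\qquad XH(z)=H(pz)X.
\end{equation}
For $a\ge1$, the third gives the telescoping sum
\[
XY^a-p^aY^aX=(1-p)\sum_{i=0}^{a-1}p^iY^i(K^{-2}-1)Y^{a-1-i}
=(1-p^a)Y^{a-1}(p^{a-1}K^{-2}-1).
\]
Multiplying by $z^a/(p;p)_a$ and summing over $a$, we get
\begin{equation}\label{eq:c2}
(X+z)A(z)=A(pz)(X+zK^{-2}).
\end{equation}
Write $1-zT-z^2=(1-zY)-\alpha zK^{-1}-z(X+z)$. By \eqref{eq:c1}, \eqref{eq:c2} and the equations which define $A$, $H$ and $B$,
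\begin{align*}
(1-zT-z^2)\,A(z)H(z)B(z)
&=A(pz)\,(1-\alpha zK^{-1}-z^2K^{-2}-zX)\,H(z)B(z)\\
&=A(pz)H(pz)\,(1-zX)\,B(z)\\
&=A(pz)H(pz)B(pz).
\end{align*}
This is the equation which defines $\Pi(1-zT-z^2)$.
\end{proof}

Theorem~\ref{thm:PBW} is trivial for $n=0$. Fix $n\ge1$, take $j$ as in \eqref{eq:jr}, and set
\[
G(z)=\Pi\Big(\frac{1-zT-z^2}{1-q^{2j}z^2}\Big).
\]

\begin{lem}\label{lem:coeff}
The coefficient of $z^n$ in $G(z)$ is $q^{\binom{n+1}{2}}t^{(n)}$.
\end{lem}

\begin{proof}
Regard $t$ as an indeterminate, and call this coefficient $g(t)$. In \eqref{eq:rec} we have $f_1=-T$, and every $f_m$ has degree at most $1$ in $t$. Hence $g$ has leading term $T^n/(p;p)_n=q^{\binom{n+1}{2}}t^n/[n]!$. The symmetry $(z,t)\mapsto(-z,-t)$ gives $g(-t)=(-1)^ng(t)$.

Let $0\le i\le j$. At $t=[j-2i]$ we have $1-zT-z^2=(1-q^{j-2i}z)(1+q^{2i-j}z)$, so $G(z)$ specializes to
\[
\Pi\Big(\frac{1-p^iq^jz}{1-q^jz}\Big)\;\Pi\Big(\frac{1+p^{j-i}q^jz}{1+q^jz}\Big).
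\]
By \eqref{eq:qbin}, the two factors are polynomials in $z$ of degrees $i$ and $j-i$. Since $n>j$, it follows that $g([j-2i])=0$.

Thus $g$ is divisible by $\prod_{i=0}^j(t-[j-2i])$, whose set of roots is stable under negation. The quotient is a constant if $j=n-1$, and an odd polynomial of degree one if $j=n-2$. In both cases it is a scalar multiple of $t^{\,n-1-j}$, and the leading term of $g$ gives the scalar.
\end{proof}

We can now read off the theorem. Multiply the identity of Lemma~\ref{lem:factor} by the scalar series $\Pi\big((1-q^{2j}z^2)^{-1}\big)$. Since $1-\alpha zK^{-1}-z^2K^{-2}=(1-q^\ell zK^{-1})(1+q^{-\ell}zK^{-1})$, the result is
\begin{equation}\label{eq:four}
G(z)=A(z)\;\Pi\Big(\frac{1-q^{2\ell}z^2K^{-2}}{1-q^{2j}z^2}\Big)\;
\Pi\Big(\frac{1+q^{-\ell}zK^{-1}}{1+q^{\ell}zK^{-1}}\Big)\;B(z).
\end{equation}
By \eqref{eq:qbin} and $4r=2\ell-2j$, the two middle factors are
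\begin{align*}
\sum_{c}z^{2c}\prod_{i=1}^c\frac{q^{2\ell}K^{-2}-q^{2j-4(i-1)}}{1-q^{-4i}}
&=\sum_{c}q^{(2j+4)c}\qbinom{h;r}{c}z^{2c},\\
\sum_{d}z^{d}K^{-d}\prod_{i=1}^d\frac{q^{\ell-2(i-1)}-q^{-\ell}}{1-q^{-2i}}
&=\sum_{d}q^{d}\qbinom{\ell}{d}K^{-d}z^{d}.
\end{align*}
Take the coefficient of $z^n$ in \eqref{eq:four}, using \eqref{eq:AB} and Lemma~\ref{lem:coeff}. We find that $t^{(n)}$ is the sum, over $a+b+2c+d=n$, of the elements $q^{e}\qbinom{\ell}{d}\Y^{(a)}\qbinom{h;r}{c}K^{-d}F^{(b)}$, where
\begin{align*}
e&=\binom{a+1}{2}+\binom{b+1}{2}-\binom{n+1}{2}+(2j+4)c+d\\
&=\binom{2c+d}{2}-n(2c+d)-ab+(2j+4)c+d\;=\;N(c,d)-ab.
\end{align*}
This is \eqref{eq:PBW}. \qed

\end{document}
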